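\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{{\cal O}}
\newcommand{\cc}{{\rm c.c.}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\numberwithin{equation}{section}

\title{Uniform Multiscale Analysis of the Boundary-Driven Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-infinite Toda lattice is driven at its end by a modulated signal of
amplitude $\eps$. We prove that the nonlinear Schr\"odinger equation with
reversed space and time gives the velocity of every particle, at every time,
with an error $\OO(\eps^2)$, once the slow distance $\eps^2n$ is replaced by an
explicit {\em strained variable}. The envelope need not be small. The error is
optimal: every nonzero input also launches supersonic solitons with heights of
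order $\eps^2$, fixed by the bound states of a Schr\"odinger operator whose
potential is proportional to the input intensity. The usual scaling fails at the
distance $\eps^{-3}$, and the limit envelope does not satisfy the discrete
equation proposed for this problem by Leon and Manna.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The nonlinear Schr\"odinger (NLS) equation owes its place in the theory of
dispersive waves to two facts. It arises from the multiscale expansion of almost
any weakly nonlinear wave packet \cite{taniuti}, and it can be solved by inverse
scattering \cite{zs}. When the original system is itself integrable, the
expansion can also be performed on its Lax pair \cite{zk}. In all cases the
equation is derived for distances of order $\eps^{-2}$, where $\eps$ is the
amplitude, and the derivation says nothing about what happens further away.

Leon and Manna \cite{lm} raised the question for a lattice driven at one end:
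which signal reaches a distant site? They used the retarded time
$\tau=\eps(t-n/c)$, with $c$ the group velocity, and the slow distance $\eps^2n$,
restricted to integer values $m$. For the Toda lattice, and a wave travelling
towards $n>0$, their formal result reads in our normalization
\begin{equation}\label{LM}
\frac i2\,[\psi_{m+1}-\psi_{m-1}]+P\,\partial_\tau^2\psi_m
-\frac\Omega c\,|\psi_m|^2\psi_m=0\ ,\qquad P=\frac{\Omega}{8c^3}\ ,
\end{equation}
where $\Omega$ is the carrier frequency.

Three lines of work bear on this question. The first develops the formal method
\cite{levi}, and finds continuous reduced equations when differences of all
orders are kept \cite{hlps}. The second proves error bounds for initial value
problems. The NLS approximation of oscillator chains holds for times of order
$\eps^{-2}$ \cite{gm}, and this includes the Fermi--Pasta--Ulam and Toda chains
\cite{schneider}. For the long wave limit, recent results
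\cite{kl1,kl2,hj} go beyond the natural time scale by a logarithm. For the
Korteweg--de Vries equation, inverse scattering has been used to justify a
{\em linear} Schr\"odinger approximation beyond the natural scale \cite{hs}. The
third line studies the Toda lattice at fixed amplitude, either with a driven end
\cite{kaup,dkv} or as $t\to\infty$ for fixed decaying data \cite{kt}. None of
these works gives an envelope approximation of the lattice which is uniform in
both $\eps$ and the distance.

We prove such an approximation here. Let $\Psi(\xi,\tau)$ solve
\begin{equation}\label{NLS}
i\Psi_\xi+P\,\Psi_{\tau\tau}-\frac\Omega c\,|\Psi|^2\Psi=0\ ,\qquad
\Psi(0,\tau)=\varphi(\tau)\ ,
\end{equation}
where $\varphi$ is the envelope of the input, and let $K$ be the carrier wave
number. Then, for {\em all} sites and {\em all} times, the particle velocities are
\begin{equation}\label{result}
\dot q_n(t)=i\Omega\eps\,\Psi(\xi,\tau)\,e^{i(\Omega t-Kn)}+\cc+\OO(\eps^2)\ .
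\end{equation}
The carrier and the retarded time are the usual ones. Only the slow distance
changes: $\xi$ is $\eps^2n$ multiplied by an explicit function of $t/n$.

The remainder in \eqref{result} does not decay with the distance. The driver
exerts a mean pressure on the chain and so emits a long compression wave, an
effect analogous to the radiation stress of water waves \cite{lhs}. We show that
this wave always contains solitons, one for each eigenvalue of
\begin{equation}\label{schr}
-\frac{d^2}{d\tau^2}-8c\,|\varphi(\tau)|^2\ .
\end{equation}

The proof relies on integrability, and does not cover the non-integrable
examples of \cite{lm}. Its starting point is the trace formula of Gesztesy and
Simon \cite{gs}, whose integrand is bounded by the modulus of the reflection
coefficient \cite{ghs}, a conserved quantity. We localize this formula at the
carrier frequency and find that the local spectral coordinate may be chosen
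freely. As in uniform stationary phase expansions \cite{cfu}, we then choose it
so that the phase becomes a polynomial.

The problem and the results are stated in sec.~\ref{sec:problem}, and the tools
are collected in sec.~\ref{sec:tools}. The scattering data created by the driver
are computed in sec.~\ref{sec:data}. The envelope is treated in
sec.~\ref{sec:env} and the solitons in sec.~\ref{sec:sol}. In
sec.~\ref{sec:comp} we return to the usual scaling and to \eqref{LM}. The
appendix describes the chain while the driver is moving.

\section{The driven chain}
\label{sec:problem}

\subsection{Boundary value problem}

The chain is at rest, $q_n=0$, for $t\le0$, and obeys
\begin{equation}\label{toda}
\ddot q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}}\quad(n\ge1)\ ,\qquad
q_0=h(t)=\eps\varphi(\eps t)e^{i\Omega t}+\cc
\end{equation}
The envelope $\varphi$ is any smooth complex function of compact support. After
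a translation and a rescaling we may suppose $\varphi\in C_c^\infty(0,1)$. We
assume
\begin{equation}\label{hyp}
0<\Omega<2\ ,\qquad 2/\Omega\notin{\mathbb N}\ .
\end{equation}
Thus the carrier lies in the phonon band and no overtone falls on its edge. The
linear dispersion relation is $k(\omega)=2\arcsin(\omega/2)$, and
$$K=k(\Omega)\ ,\quad c=\frac1{k'(\Omega)}=\cos\frac K2\ ,\quad
P=\frac{k''(\Omega)}2\ ,\quad E=e^{i(\Omega t-Kn)}\ .$$
Throughout, $\eps$ is small enough and $\langle x\rangle=(1+x^2)^{1/2}$. The
constants $C$, and those implied by $\OO$, depend only on $\varphi$ and $\Omega$.

\subsection{Strained scaling}

For given $n,t$, the phase of a linear wave of frequency $\omega$ is
$$\Theta(\omega)=\omega t-nk(\omega)\ .$$
For $n\ge1$ and $t\ge0$, its maximum over $0\le\omega\le2$ is
$$\Theta^*=2\sqrt{t^2-n^2}-2n\arccos(n/t)\quad(t\ge n)\ ,\qquad
\Theta^*=0\quad(t\le n)\ .$$
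We define the slow variables by
\begin{equation}\label{strain}
\tau=\eps\Big(t-\frac nc\Big)\ ,\qquad
\xi=\frac{\tau^2}{4P\,(\Theta^*-\Omega t+Kn)}\ .
\end{equation}
The denominator vanishes only on the ray $t=n/c$, where $\xi=\eps^2n$ by
continuity. For any values of the two arguments we write
$$U(\xi,\tau)=i\Omega\eps\,\Psi(\xi,\tau)E+\cc$$

\subsection{Results}

\begin{theorem}\label{th1}
With the variables \eqref{strain}, the solution of \eqref{toda} satisfies
$$\sup_{n\ge1,\ t\ge0}\ |\dot q_n(t)-U(\xi,\tau)|\le C\eps^2\ .$$
\end{theorem}

The velocity field of a Toda soliton with parameter $x>0$ and phase $\vartheta$ is
\begin{align*}
S_n(t;x,\vartheta)=\sinh x\,\big[&\tanh(xn-t\sinh x+\vartheta)\\
&-\tanh(x(n-1)-t\sinh x+\vartheta)\big]\ .
\end{align*}
Its speed is $\sinh x/x>1$ and its height is $2(\cosh x-1)$. If $\varphi\ne0$,
the potential in \eqref{schr} is a well, so that there are $L\ge1$ eigenvalues
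$-\sigma_j^2$, with $\sigma_1>\dots>\sigma_L>0$.

\begin{theorem}\label{th2}
Let $\varphi\neq0$. There are parameters $x_j=\eps\sigma_j+\OO(\eps^2)$ and
phases $\vartheta_j$, $1\le j\le L$, such that for fixed $\eps$ and every $v>1$
$$\lim_{t\to\infty}\ \sup_{n\ge vt}\
\Big|\dot q_n(t)-\sum_jS_n(t;x_j,\vartheta_j)\Big|=0\ .$$
If \eqref{schr} has a zero energy resonance, the sum may contain one more term,
with $x=\OO(\eps^2)$. In all cases Theorem~\ref{th1} is optimal:
\begin{equation}\label{sharp}
\liminf_{n\to\infty}\ \sup_{t\ge0}\,|\dot q_n(t)-U(\xi,\tau)|
\ge\sigma_1^2\eps^2-C\eps^3\ .
\end{equation}
\end{theorem}

\section{Trace formulae and averaging}
\label{sec:tools}

\subsection{The Zakharov--Shabat problem}

For a Schwartz function $u$, consider
\begin{equation}\label{ZS}
A_\tau=-\bar u\,e^{i\nu\tau}B\ ,\qquad B_\tau=-u\,e^{-i\nu\tau}A\ .
\end{equation}
Let $(A,B)$ tend to $(1,0)$ at $-\infty$, and call $(\alpha,\beta)$ its limit at
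$+\infty$. Let $(A^+,B^+)$ be the solution which tends to $(0,1)$ at $+\infty$.
We use the following standard facts \cite{zs,dz}.

For real $\nu$ one has $|\alpha|^2-|\beta|^2=1$, and both $\beta$ and the
{\em reflection coefficient} $\varrho=\beta/\alpha$ are Schwartz functions. The
two solutions and $\alpha$ are analytic in $\im\nu>0$, where $\alpha\ne0$. The
potential $e^{i\vartheta}u(\cdot+\tau)$ has the coefficient
$\varrho\,e^{i\vartheta+i\nu\tau}$. Under the flow
$iu_\xi+P(u_{\tau\tau}-2|u|^2u)=0$, which is \eqref{NLS} for $u=2c\Psi$, the
coefficient is multiplied by $e^{-iP\xi\nu^2}$.

Let $H^2$ be the Hardy space of the upper half plane. The projections of
$L^2({\mathbb R})$ on $H^2$ and on its conjugate are
$\Pi_\pm=(1\pm i{\cal H})/2$, where ${\cal H}$ is the Hilbert transform, with
kernel $1/[\pi(\nu-\nu')]$.

At $\tau=0$ put $M=A^++B^+$ and $\tilde M=(A+B)/\alpha$. Integration by parts in
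\eqref{ZS} gives, for $\im\nu\ge0$ and up to terms of order $\nu^{-2}$,
$$M=1-\frac1{i\nu}\Big[\bar u(0)+\int_0^\infty|u|^2\Big]\ ,\qquad
\tilde M=1+\frac1{i\nu}\Big[u(0)+\int_0^\infty|u|^2\Big]\ .$$
Hence $M,\tilde M\in1+H^2$. For real $\nu$, the relation
$(A,B)=\alpha(\bar B^+,\bar A^+)+\beta(A^+,B^+)$ gives
$\tilde M=\bar M+\varrho M$. The function $M$ of the potential $-u$ is
$M_-=B^+-A^+$, and $\re(M\bar M_-)=1$, so that
\begin{equation}\label{Mlow}
1/|M|\le|M_-|\ .
\end{equation}
Thus $M\tilde M=|M|^2(1+\varrho M/\bar M)$ has a positive real part on the real
line, hence in the upper half plane. Its logarithm is
$\frac1\pi\int\arg(M\tilde M)(\nu')\,d\nu'/(\nu'-\nu)$. Comparing the
coefficients of $1/\nu$, we obtain
\begin{equation}\label{ZStrace}
\im u(0)=-\frac1{2\pi}\int\arg\Big(1+\varrho\frac M{\bar M}\Big)\,d\nu\ .
\end{equation}

This formula is stable, however fast $\varrho$ oscillates.

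\begin{lemma}\label{stab}
Let $\varrho'\in L^1\cap L^\infty$, and let $M'$ and $\bar M'+\varrho'M'$ belong
to $1+H^2$. If $|\varrho|,|\varrho'|\le\rho<1$, then
$$\Big|\im u(0)+\frac1{2\pi}\int\arg\Big(1+\varrho'\frac{M'}{\bar M'}\Big)d\nu\Big|
\le C_1\big(\|\varrho-\varrho'\|_1+\|\varrho-\varrho'\|_\infty\big)\ ,$$
where $C_1$ depends only on $\rho$ and $\|\varrho\|_2$.
\end{lemma}

To see this, put $g=M-1$ and $g'=M'-1$. Then $\bar g=-\Pi_-[\varrho(1+g)]$, and
likewise for $g'$. It follows that
$$\|g\|_2,\ \|M_--1\|_2\le\frac{\|\varrho\|_2}{1-\rho}\ ,\qquad
\|g-g'\|_2\le\frac{\|\varrho-\varrho'\|_2+\|\varrho-\varrho'\|_\infty\|g\|_2}
{1-\rho}\ .$$
By \eqref{Mlow},
$$\big|\varrho M/\bar M-\varrho'M'/\bar M'\big|\le
|\varrho-\varrho'|+2|\varrho M_-|\,|g-g'|\ .$$
Since $\arg(1+w)$ is Lipschitz on $|w|\le\rho$, the lemma follows from
\eqref{ZStrace} and the Cauchy--Schwarz inequality.

\subsection{The Jacobi problem}

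With $a_n=e^{(q_n-q_{n+1})/2}$, the Toda equations are the compatibility
conditions of
\begin{gather}
(Jf)_n\equiv a_nf_{n+1}+a_{n-1}f_{n-1}+\dot q_nf_n=\lambda f_n\ ,\label{laxn}\\
\frac d{dt}\begin{pmatrix}f_n\\a_nf_{n+1}\end{pmatrix}=
\begin{pmatrix}(\lambda-\dot q_n)/2&-1\\a_n^2&-(\lambda-\dot q_n)/2\end{pmatrix}
\begin{pmatrix}f_n\\a_nf_{n+1}\end{pmatrix}.\label{laxt}
\end{gather}
We set $\lambda=z+1/z$ and $\kappa=(z-1/z)/2i$, so that $\kappa=\sin\theta$ for
$z=e^{i\theta}$.

Consider a solution on ${\mathbb Z}$ for which $a_n-1$ and $\dot q_n$ decay
faster than any exponential. We recall its scattering theory \cite{teschl,kt}.
The Jost solutions $f_\pm\sim z^{\pm n}e^{\mp i\kappa t}$, $n\to\pm\infty$,
satisfy both equations, and on the unit circle
\begin{equation}\label{scat}
Tf_+=\bar f_-+Rf_-\ ,\qquad |T|^2+|R|^2=1\ ,
\end{equation}
with $T$ and $R$ independent of $t$. The functions
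$z^{\mp n}e^{\pm i\kappa t}f_\pm$ and $(1-z^2)/T$ are entire, and
$T(0)=\prod a_n$. The poles $z_j$ of $T$ in the unit disc are real and simple,
and give the eigenvalues of $J$. In the same way, the zeros of
$z^{\mp n}e^{\pm i\kappa t}f_\pm(n)$ in the disc give the eigenvalues of $J$
restricted to the sites on the right, respectively on the left, of $n$.

Fix $n,t$ and put $m=z^ne^{-i\kappa t}f_-$ and
$\tilde m=Tz^{-n}e^{i\kappa t}f_+$. For $z=e^{i\theta}\neq\pm1$ one has $m\ne0$
and $|R|<1$, and \eqref{scat} becomes
\begin{equation}\label{ell}
\tilde m=e^{\ell}\,\bar m\ ,\qquad
\ell=\log\Big(1+R\,e^{2i(\kappa t-n\theta)}\frac m{\bar m}\Big)\ .
\end{equation}
Whatever $n$ and $t$,
\begin{equation}\label{ellbound}
|\im\ell|\le\frac\pi2|R|\ ,\qquad|\re\ell|\le-\log(1-|R|)\ .
\end{equation}

The diagonal element of $(J-\lambda)^{-1}$ is $G_n=m\tilde m\,G^0$, where
$G^0=1/(z-1/z)$ is its value for the chain at rest. Both $G_n$ and $G^0$ map the
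upper half plane into itself. Their exponential representations \cite{gs} give
$$\log\frac{G_n}{G^0}=\frac1\pi\int\frac{\eta_n(x)\,dx}{x-\lambda}\ ,\qquad
\eta_n(x)=\arg G_n(x+i0)-\arg G^0(x+i0)\ .$$
Here $|\eta_n|\le\pi$, and $\eta_n=0$ for $|x|>\|J\|$. The upper half disc
corresponds to $\im\lambda<0$, so $\eta_n(2\cos\theta)=-\im\ell$ for
$0<\theta<\pi$. The coefficient of $1/\lambda$ yields
\begin{equation}\label{Jtrace}
\dot q_n=-\frac1\pi\int\eta_n\,dx\ .
\end{equation}
We shall work with the contribution of $x>0$, namely
\begin{equation}\label{In}
I_n(t)=-\frac1\pi\int_0^\infty\eta_n\,dx
=\frac2\pi\int_0^{\pi/2}\im\ell\ \sin\theta\,d\theta+\OO(\|J\|-2)\ .
\end{equation}

\subsection{Averaging}

On an interval of length $1/\eps$, let
$\dot Y=({\sf V}_0+{\sf V}_1+{\sf V}_2)Y$ and $\dot Y^0={\sf V}_0Y^0$, with the
same bounded initial value. Suppose that ${\sf V}_0$, ${\sf V}_1$ and a
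primitive of ${\sf V}_1$ are $\OO(\eps)$, and that $\|{\sf V}_2\|_1\le b\le C$.
Then
\begin{equation}\label{aver}
Y-Y^0=\OO(\eps+b)\ .
\end{equation}
Indeed $Y$ and $\|\dot Y\|_1$ are bounded, so an integration by parts gives
$\int{\sf V}_1Y=\OO(\eps)$, and Gronwall's inequality concludes. If the
hypotheses also hold for derivatives with respect to some parameters, then so
does \eqref{aver}, since $Y$ and its derivatives solve a larger system of the
same kind.

\section{Scattering data}
\label{sec:data}

\subsection{Reduction to the boundary}

The appendix shows that the solution of \eqref{toda} exists for
$0\le t\le1/\eps$, decays in $n$ faster than any exponential, and satisfies on
that interval
\begin{equation}\label{early}
\dot q_n=U(0,\tau)+\OO(\eps^2)\ .
\end{equation}
It also shows that the force $F=a_0^2-1$ at the boundary is
\begin{equation}\label{force}
F=\big[\eps(1-e^{-iK})\varphi(\eps t)e^{i\Omega t}+\cc\big]
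+\eps^2\sum_{|j|\le2}F_j(\eps t)e^{ij\Omega t}+F^{\rm r}\ ,
\end{equation}
where $F_j\in C_c^\infty(0,1)$, $F_0=4c(1-c)|\varphi|^2$ and
$\int_0^{1/\eps}|F^{\rm r}|\,dt\le C\eps^2$.

For $t\ge1/\eps$ we have $q_0=0$, and $q_{-n}=-q_n$ extends the solution to a
solution of the Toda lattice on ${\mathbb Z}$. The latter exists for all real
$t$ and keeps its decay \cite{teschl}. From now on $J,R,T,I_n$ refer to this odd
solution, also for $t<1/\eps$. Its symmetry gives
$f_-(n,t,z)=(-1)^nf_+(-n,t,-z)$ and $G_n(\lambda)=-G_{-n}(-\lambda)$. Hence
$\eta_n(x)=-\eta_{-n}(-x)$, and by \eqref{Jtrace}
\begin{equation}\label{mirror}
\dot q_n(t)=I_n(t)-I_{-n}(t)\qquad(t\ge1/\eps)\ .
\end{equation}

As in the treatment of forced integrable systems \cite{kaup}, we compute $R$ and
$T$ from \eqref{laxt} at the boundary. The Jost solution $f_+$ of the
{\em driven} chain satisfies \eqref{laxt} for $n\ge0$, since this requires the
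equations of motion only for $n\ge1$. Its value $y(t)$ at $n=0$ equals
$e^{-i\kappa t}$ for $t\le0$ and solves
$$\ddot y+\big(\kappa^2+F+\tfrac12\ddot h+\tfrac12\lambda\dot h
-\tfrac14\dot h^2\big)\,y=0\ .$$
With $\gamma=c+\lambda/2$ and $p=\dot y+\gamma hy$, this is
\begin{equation}\label{yp}
\dot y=p-\gamma hy\ ,\qquad\dot p=-(\kappa^2+W)y+\gamma hp\ ,
\end{equation}
where $W=F+\frac12\ddot h-c\dot h-\frac14\dot h^2+\gamma^2h^2$. The terms of
order $\eps$ in $W$ cancel, because $1-e^{-iK}=\Omega^2/2+ic\Omega$. For bounded
$\lambda$ we are left with
\begin{equation}\label{W}
W=\eps^2\sum_{|j|\le2}W_j(\eps t)e^{ij\Omega t}+W^{\rm r}\ ,\qquad
W_0=2\big[\gamma^2-(1-c)^2\big]|\varphi|^2\ ,
\end{equation}
with $W_j\in C_c^\infty(0,1)$ and $\int_0^{1/\eps}|W^{\rm r}|\,dt\le C\eps^2$.

Write $y=Ae^{-i\kappa t}+Be^{i\kappa t}$ and
$p=-i\kappa(Ae^{-i\kappa t}-Be^{i\kappa t})$. Then $(A,B)$ starts from $(1,0)$ and
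\begin{equation}\label{AB}
\begin{aligned}
\dot A&=-\gamma h\,e^{2i\kappa t}B+\frac W{2i\kappa}(A+e^{2i\kappa t}B)\ ,\\
\dot B&=-\gamma h\,e^{-2i\kappa t}A-\frac W{2i\kappa}(e^{-2i\kappa t}A+B)\ .
\end{aligned}
\end{equation}
Let now $A,B$ denote the values at $t=1/\eps$, and $\hat A,\hat B$ the same
values with $z$ replaced by $-z$. At that time $p=\dot y$, and the data
$(f,\dot f)$ of $f_-$ at $n=0$ are those of
$\hat Ae^{i\kappa t}+\hat Be^{-i\kappa t}$. Such data determine a solution of
\eqref{laxn}, \eqref{laxt}. So \eqref{scat} reads
$TA=\overline{\hat A}+R\hat B$ and $TB=\overline{\hat B}+R\hat A$. As
$|\hat A|^2-|\hat B|^2=1$ on the circle,
\begin{equation}\label{RT}
1/T=A\hat A-B\hat B\ ,\qquad
R=T\,\big(B\overline{\hat A}-A\overline{\hat B}\big)\ .
\end{equation}
The first identity extends analytically off the circle, and shows that
$T(-z)=T(z)$.

\subsection{Interior of the band}

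Let $z=e^{i\theta}$ with $\kappa\ge\eps$, and put $\nu_0=(2\kappa-\Omega)/\eps$.
The coefficients of \eqref{AB} are bounded in $L^1$, so $A$ and $B$ are bounded.
Removing $W^{\rm r}$ changes them by $\OO(\eps^2/\kappa)$.

After this removal we apply \eqref{aver}. We take for ${\sf V}_2$ the terms
containing $W$, and for ${\sf V}_1$ the terms in $h$ with frequencies
$\pm(2\kappa+\Omega)$. The system for $Y^0$ is then \eqref{ZS}, with
$\tau=\eps t$, $u=\gamma\varphi$ and $\nu=\nu_0$. If
$(\alpha_\gamma,\beta_\gamma)$ are its data, we get
\begin{equation}\label{crude}
A-\alpha_\gamma(\nu_0)=\OO(\eps/\kappa)\ ,\qquad
D\equiv B-\beta_\gamma(\nu_0)=\OO(\eps/\kappa)\ .
\end{equation}

We need to know that $D$ is concentrated near the overtones. Replace $\eps t$ by
$\eps t+s$ in $\varphi$ and $W_j$, replace $\Omega t$ by $\Omega t+\vartheta$,
and solve both systems across the support of their coefficients. The bound on
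$D(\vartheta,s)$ then holds for its derivatives up to order four. The shift
$(\vartheta,s)\to(\vartheta+\Omega t',s+\eps t')$ translates $h$ and $W$ in time,
and this multiplies the final value of $B$ by $e^{2i\kappa t'}$ in both systems.
Therefore
$$(\Omega\partial_\vartheta+\eps\partial_s)D=2i\kappa D\ .$$
The Fourier coefficients of $D$ in $\vartheta$ thus obey
$\eps\partial_sD_j=i(2\kappa-j\Omega)D_j$. Using two derivatives in each
parameter, and restoring $W^{\rm r}$, we find
\begin{equation}\label{d}
|B-\beta_\gamma(\nu_0)|\le Cd\ ,\qquad
d=\frac\eps\kappa\Big[\eps+\sum_{j\in{\mathbb Z}}\langle j\rangle^{-2}
\Big\langle\frac{2\kappa-j\Omega}\eps\Big\rangle^{-2}\Big]\ .
\end{equation}
By \eqref{hyp}, all the zeros of $2\sin\theta-j\Omega$ are simple, so the
integral of the square bracket over $\theta$ is $\OO(\eps)$.

From here on, $\alpha$, $\beta$ and $r=\beta/\alpha$ are the data of the
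potential $2c\varphi$. For $0<\theta<\pi/2$ one has
$|\cos\theta-c|\le C\eps|\nu_0|$. Hence $\gamma=2c+\OO(\eps\nu_0)$ at $z$, and
$\gamma=\OO(\eps\nu_0)$ at $-\bar z$, where $A,B$ take the values
$\overline{\hat A},\overline{\hat B}$. Now $\partial_\gamma\alpha_\gamma$ is
bounded, and $\partial_\gamma\beta_\gamma$ decays rapidly in $\nu_0$ by the same
translation argument. Consequently
$$|B-\beta(\nu_0)|+|\hat B|\le Cd\ ,\qquad
|A-\alpha(\nu_0)|+|\hat A-1|\le C\eps\langle\nu_0\rangle/\kappa\ .$$
From \eqref{RT} and $|T|\le1$ we obtain
\begin{equation}\label{Rr}
|R-r(\nu_0)|\le C\big[\,|B-\beta|+|\hat B|
+|\beta|\,(|A-\alpha|+|\hat A-1|)\,\big]\le Cd\ .
\end{equation}
On the remaining arc $\kappa<\eps$ we only use $|R|,|r|\le1$. Integration gives
\begin{equation}\label{L1}
\int_0^{\pi/2}|R-r(\nu_0)|\,\sin\theta\,d\theta\le C\eps^2\ .
\end{equation}

\subsection{Edges of the spectrum}

For $|\kappa|\le\eps$, the system \eqref{yp} for $(y,p/\eps)$ has coefficients
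bounded in $L^1$. Hence $|A|+|B|\le C\eps/|\kappa|$ and
$|T|^{-1}\le C\eps^2/\kappa^2$, while $-\log(1-|R|)\le\log(2/|T|^2)$. For
$|\kappa|\ge\eps$, $1/T$ is bounded, so that $-\log(1-|R|)\le C|R|$. With
\eqref{Rr} and the symmetries of $|T|$, this gives
\begin{equation}\label{logR}
-\int_{-\pi}^{\pi}\log(1-|R|)\,d\theta\le C\eps\ .
\end{equation}
Since $q_n\to0$ at both ends, $T(0)=1$. Jensen's formula for $(1-z^2)/T$ yields
\begin{equation}\label{sum}
\sum_j\log\frac1{|z_j|}=-\frac1{4\pi}\int_{-\pi}^\pi\log(1-|R|^2)\,d\theta
\le C\eps\ .
\end{equation}
In particular $\|J\|-2\le C\eps^2$.

\section{Evolution of the envelope}
\label{sec:env}

\subsection{Localization at the carrier}

On $0<\theta<\pi/2$ we use the frequency $\omega=2\sin\theta$, so that the phase
in \eqref{ell} is $\Theta(\omega)$. Fix $\delta>0$ with
$[\Omega-4\delta,\Omega+4\delta]\subset(0,2)$, and call {\em window} the arc
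$|\omega-\Omega|\le3\delta$. A smooth coordinate $\nu=N(\omega)/\eps$ on the
window is {\em admissible} if
$$N(\Omega)=0\ ,\quad N'(\Omega)=1\ ,\quad N'\ge1/C\ ,\quad|N''|\le C\ .$$
It may depend on $n$ and $t$.

\begin{lemma}\label{loc}
Let $n\in{\mathbb Z}$ and $t\in{\mathbb R}$. Suppose that for an admissible
coordinate and some numbers $\tau$, $\xi\ge0$, $\mu\ge0$ one has, on the window,
\begin{equation}\label{phase}
|\Theta(\omega)-\Theta(\Omega)-\tau\nu+P\xi\nu^2|\le\mu|\nu|^3\ .
\end{equation}
Then $I_n(t)=U(\xi,\tau)+\OO(\eps^2+\eps\mu)$.
\end{lemma}

We first note that $\nu/\nu_0$ lies between two positive constants and that
$\nu-\nu_0=\OO(\eps\nu^2)$. So $r(\nu)-r(\nu_0)=\OO(\eps\langle\nu\rangle^{-2})$,
and by \eqref{Rr} and \eqref{L1}, on the window,
\begin{equation}\label{Rwin}
\sup|R-r(\nu)|+\int|R-r(\nu)|\,d\nu\le C\eps\ .
\end{equation}
In particular $|R|\le\rho<1$ there, with $\rho$ fixed, and $|\ell|\le C|R|$.

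Let $0\le\chi\le1$ be a fixed smooth function, supported inside the window and
equal to $1$ for $|\omega-\Omega|\le2\delta$. We regard $\ell_0=\chi\ell$ as a
function of $\nu\in{\mathbb R}$. In \eqref{In}, the part $(1-\chi)\ell$
contributes $\OO(\eps^2)$, by \eqref{ellbound} and \eqref{L1}. On the window,
$2\sin\theta\,d\theta=(\eps\Omega/2c)(1+\OO(\eps\nu))\,d\nu$. Therefore
\begin{equation}\label{Iloc}
I_n=\frac{\eps\Omega}{2\pi c}\int\im\ell_0\,d\nu+\OO(\eps^2)\ .
\end{equation}

Next we write this integral in the form of Lemma~\ref{stab}. Define
$$M'=\exp\big(-\overline{\Pi_-\ell_0}\big)\ ,\qquad
\varrho'=(e^{\ell_0}-1)\,\bar M'/M'\ .$$
As $\ell_0$ is smooth and of compact support, both $M'$ and
$\bar M'+\varrho'M'=\exp(\Pi_+\ell_0)$ belong to $1+H^2$. Moreover
\begin{equation}\label{Mprime}
\arg\Big(1+\varrho'\frac{M'}{\bar M'}\Big)=\im\ell_0\ ,\qquad
\frac{M'}{\bar M'}=\exp i\big(\im\ell_0-{\cal H}\re\ell_0\big)\ .
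\end{equation}

The main step is to compare the phases of $M'$ and $m$. By \eqref{ell},
\begin{equation}\label{mphase}
m/\bar m=\exp i\big(\im\ell-\arg(\tilde m/m)\big)\ .
\end{equation}
The meromorphic function $\tilde m/m$ has modulus $e^{\re\ell}$ on the circle.
It is positive at $z=0$, where $m$ is real and $m\tilde m=1$. Its zeros and poles
$z_*$ in the disc correspond to eigenvalues of $J$ and of the compression of $J$
to the subspace $f_n=0$. By the min-max principle, the latter eigenvalues are one
by one no further from $[-2,2]$ than the former. So \eqref{sum} gives
$\sum(1-|z_*|)\le C\eps$, for all $n$ and $t$.

On the window, the Blaschke factor of a real point $z_*$, normalized to be
positive at $0$, is $1+\OO(1-|z_*|)$. The Poisson--Jensen formula then gives there
$$\arg\frac{\tilde m}m=\frac1{2\pi}\ {\rm p.v.}\!\int_{-\pi}^\pi
\cot\frac{\theta-\theta'}2\ \re\ell(\theta')\,d\theta'+\OO(\eps)
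\pmod{2\pi}\ .$$
Let $\theta$ lie in the inner arc $|\omega-\Omega|\le\delta$. The cotangent is
bounded on the support of $1-\chi$. On the support of $\chi$, admissibility gives
$$\frac12\cot\frac{\theta-\theta'}2-
\frac1{\nu(\theta)-\nu(\theta')}\,\frac{d\nu}{d\theta}(\theta')=\OO(1)\ .$$
Since $\int|\re\ell|\,d\theta\le C\eps$ by \eqref{ellbound} and \eqref{logR}, we
get $\arg(\tilde m/m)={\cal H}\re\ell_0+\OO(\eps)$. Then \eqref{Mprime} and
\eqref{mphase} show that $m/\bar m=(1+\OO(\eps))M'/\bar M'$, that is
$$\varrho'=R\,e^{i\Theta}\,(1+\OO(\eps))\qquad\hbox{on the inner arc.}$$

For all other $\nu$ we have $|\nu|\ge1/(C\eps)$, hence
$|r(\nu)|\le C\eps\langle\nu\rangle^{-2}$. Also $|\varrho'|\le C|R|$ in the
window and $\varrho'=0$ outside. It follows that $|\varrho'|\le\rho$ everywhere.
Together with \eqref{phase} and \eqref{Rwin}, these bounds give
$$\|\varrho-\varrho'\|_1+\|\varrho-\varrho'\|_\infty\le C(\eps+\mu)\ ,\qquad
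\varrho=r(\nu)\,E\,e^{i\tau\nu-iP\xi\nu^2}\ .$$
But $\varrho$ is the reflection coefficient of $u=2cE\,\Psi(\xi,\cdot+\tau)$, and
$\|\varrho\|_2=\|r\|_2$. By Lemma~\ref{stab} and \eqref{Iloc},
$$I_n=-2\eps\Omega\,\im\big[E\,\Psi(\xi,\tau)\big]+\OO(\eps^2+\eps\mu)\ ,$$
which proves Lemma~\ref{loc}.

\subsection{Choice of the spectral coordinate}

Let $n\ge1$ and $t\ge0$, and let $\omega_s$ be the point where the concave
function $\Theta$ reaches $\Theta^*$. Put
$$\Lambda(\omega)={\rm sgn}(\omega-\omega_s)
\Big(\frac{\Theta^*-\Theta(\omega)}{n+t}\Big)^{1/2}\ ,\qquad
\Lambda'=-\frac{\Theta'}{2(n+t)\Lambda}\ .$$
On the window, $\Lambda$ is smooth, bounded in $C^2$, and $\Lambda'\ge1/C$,
uniformly in $n$ and $t$. There are two cases to check.

If $|\omega_s-\Omega|\le4\delta$, then $t/n=k'(\omega_s)$ is bounded, and
$-\Theta'$ is comparable to $n(\omega-\omega_s)$. The claim follows from
$k''>0$ and from Taylor's formula
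$$\Lambda=(\omega-\omega_s)\Big(\frac n{n+t}\int_0^1(1-s)\,
k''\big(\omega_s+s(\omega-\omega_s)\big)\,ds\Big)^{1/2}\ .$$
Otherwise $|\Theta'|$ is comparable to $n+t$ for $|\omega-\Omega|\le7\delta/2$.
Then $\Theta^*-\Theta$ is comparable to $n+t$ on the window, and the claim
follows from the definition.

The coordinate $N=[\Lambda(\omega)-\Lambda(\Omega)]/\Lambda'(\Omega)$ is
therefore admissible, and $\Theta=\Theta^*-(n+t)\Lambda^2$ is exactly quadratic
in $\nu$. Thus \eqref{phase} holds with $\mu=0$ and
$$\tau=-2\eps(n+t)\Lambda(\Omega)\Lambda'(\Omega)=\eps\Theta'(\Omega)\ ,\qquad
P\xi=\eps^2(n+t)\Lambda'(\Omega)^2\ .$$
These are the variables \eqref{strain}. We have obtained
\begin{equation}\label{quad}
I_n=U(\xi,\tau)+\OO(\eps^2)\ ,\qquad
C^{-1}\le\frac{\xi}{\eps^2(n+t)}\le C\qquad(n\ge1,\ t\ge0)\ .
\end{equation}

A second choice is available if $n<0<t$, or if $n\ge1$ and $0\le t\le n$. In
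these cases $|\Theta'|$ is comparable to $|n|+t$ on the window, because $k'>1$
there. So $N=[\Theta(\omega)-\Theta(\Omega)]/\Theta'(\Omega)$ is admissible, and
it makes the phase linear. Lemma~\ref{loc} with $\xi=\mu=0$ gives
\begin{equation}\label{lin}
I_n=U\big(0,\eps(t-n/c)\big)+\OO(\eps^2)\ .
\end{equation}

\subsection{The uniform estimate}

We can now prove Theorem~\ref{th1}, by distinguishing three regions.

For $t\ge1/\eps$ we have $\varphi(\eps(t+n/c))=0$, so $I_{-n}=\OO(\eps^2)$ by
\eqref{lin}. The result follows from \eqref{mirror} and \eqref{quad}.

For $t\le1/\eps$ and $n\le1/\eps$ we have $\xi\le C\eps$, hence
$\Psi(\xi,\tau)=\varphi(\tau)+\OO(\eps)$. The result follows from \eqref{early}.

For $t\le1/\eps\le n$, both \eqref{quad} and \eqref{lin} apply to $I_n$. Hence
$U(\xi,\tau)=U(0,\tau)+\OO(\eps^2)$, and \eqref{early} concludes again.

\section{Emission of solitons}
\label{sec:sol}

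\subsection{Eigenvalues}

By \eqref{sum}, the eigenvalues of $J$ above $2$ correspond to points
$z=e^{-\eps\sigma}$ with $0<\sigma\le C$. Let $\sigma$ run over a fixed larger
circle centred at $0$. Then $-i\kappa=\sinh\eps\sigma$ and
$\gamma=c+1+\OO(\eps^2)$, so that $W_0=8c|\varphi|^2+\OO(\eps^2)$ by \eqref{W}.

We apply \eqref{aver} to the system \eqref{yp} for $(y,p/\eps)$. The terms in
$h$ and in $W_j$, $j\ne0$, form ${\sf V}_1$, and $W^{\rm r}/\eps$ goes into
${\sf V}_2$. Up to $\OO(\eps)$, the vector $(y,p/\eps)$ equals $(y^0,y^0_\tau)$,
where $\tau=\eps t$ and
$$y^0_{\tau\tau}=(\sigma^2-8c|\varphi|^2)\,y^0\ ,\qquad
y^0=e^{\sigma\tau}\quad(\tau\le0)\ .$$
If $Z(\sigma)$ is the coefficient of $e^{\sigma\tau}$ in $y^0$ for $\tau\ge1$,
then $A=Z(\sigma)+\OO(\eps)$. At $-z$ we have $\gamma=c-1+\OO(\eps^2)$ and
$W_0=\OO(\eps^2)$, so that $\hat A=1+\OO(\eps)$ and $\hat B=\OO(\eps)$. By
\eqref{RT},
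$$\sigma/T(e^{-\eps\sigma})=\sigma Z(\sigma)+\OO(\eps)\ .$$
Both functions are analytic inside the circle, so the estimate holds there too.

Now $1/Z$ is the transmission coefficient of \eqref{schr}. The zeros of
$\sigma Z$ in $\re\sigma\ge0$ are simple. They are $\sigma_1,\dots,\sigma_L$,
together with $0$ in the resonant case. By Rouch\'e's theorem, the eigenvalues of
$J$ above $2$ are
$$2\cosh x_j\ ,\qquad x_j=\eps\sigma_j+\OO(\eps^2)\ ,\quad1\le j\le L\ ,$$
with at most one more, having $x=\OO(\eps^2)$, in the resonant case.

\subsection{Far field}

We use two published results. The first is \cite[Theorem 2.1]{kt}. For rapidly
decaying data and $v>1$, it states that the solution in $n\ge vt$ differs by a
uniform $o(1)$, as $t\to\infty$, from a sum of solitons $S_n(t;x,\vartheta)$, one
for each eigenvalue $2\cosh x>2$ of $J$. (The operator of \cite{kt} is unitarily
equivalent to $-J/2$.) This gives the first part of Theorem~\ref{th2}.

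The second is the theorem of Deift and Zhou \cite{dz}. As $\xi\to\infty$,
uniformly in $\tau$,
\begin{equation}\label{DZ}
\xi^{1/2}\,\Psi(\xi,\tau)={\cal A}(\tau/\xi)
\exp i\Big(\frac{\tau^2}{4P\xi}-{\cal B}(\tau/\xi)\log\xi\Big)+o(1)\ .
\end{equation}
Here ${\cal B}$ is real and smooth, and ${\cal A}$ is bounded, continuous, and
not identically zero if $\varphi\ne0$. With \eqref{quad}, this shows that
$\sup_t|U(\xi,\tau)|\to0$ as $n\to\infty$. The leading soliton still passes every
distant site, with the height $2(\cosh x_1-1)=\sigma_1^2\eps^2+\OO(\eps^3)$. This
proves \eqref{sharp}.

Theorem~\ref{th1} and \eqref{DZ} also bound the peak signal at any site:
\begin{equation}\label{peak}
\sup_t|\dot q_n(t)|\le C\big[\eps\,(1+\eps^2n)^{-1/2}+\eps^2\big]\ .
\end{equation}
The envelope term dominates for $n\ll\eps^{-4}$. Beyond that distance it is no
larger than the error, and Theorem~\ref{th1} then says only that the whole signal
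is $\OO(\eps^2)$, which is the size of the solitons.

\section{Comparison with the usual scalings}
\label{sec:comp}

\subsection{The unstrained distance}

The coordinate $N=\omega-\Omega$ satisfies \eqref{phase} with $\xi_0=\eps^2n$ in
place of $\xi$, and with $\mu=C\eps^3n$. Since $\dot q_n=I_n+\OO(\eps^2)$ by
Theorem~\ref{th1} and \eqref{quad}, Lemma~\ref{loc} gives
\begin{equation}\label{usual}
\sup_{t\ge0}|\dot q_n(t)-U(\eps^2n,\tau)|\le C\eps^2(1+\eps^2n)\ .
\end{equation}
This justifies the usual approximation of the boundary value problem on its
natural range.

The strain cannot be omitted further away. Let $\varphi\ne0$,
$n=\lfloor\eps^{-3}\rfloor$ and $t=n/c+w\eps n+\OO(1)$, with $w\ne0$ fixed. Then
$\tau/\xi_0\to w$ as $\eps\to0$. As a function of $t/n$, $\Theta^*/n$ is the
Legendre transform of $k$, and its Taylor expansion at $1/c$ gives
$$\frac{\tau^2}{4P\xi}=\frac{\tau^2}{4P\xi_0}-\Gamma w^3+\OO(\eps)\ ,\qquad
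\Gamma=\frac{k'''(\Omega)}{6\,k''(\Omega)^3}>0\ .$$
In particular $\xi/\xi_0=1+\OO(\eps)$. Choose $w$ with ${\cal A}(w)\ne0$ and
$e^{i\Gamma w^3}\ne1$. By \eqref{DZ},
$$\Psi(\xi,\tau)=\big(e^{-i\Gamma w^3}+o(1)\big)\,\Psi(\xi_0,\tau)\ ,$$
and both sides are of exact order $\eps^{1/2}$. Over one period of the carrier
they change by a factor $1+o(1)$. By Theorem~\ref{th1}, the left side of
\eqref{usual} is therefore at least $\eps^{3/2}/C$. According to \eqref{peak},
this is the size of the signal itself.

\subsection{The large grid}

Let $\eps^{-2}$ be an integer. By \eqref{usual}, the envelope at the site
$n=m\eps^{-2}$ tends to $\psi_m=\Psi(m,\cdot)$ as $\eps\to0$. This confirms the
coefficients found in \cite{lm}. The centred difference in \eqref{LM}, however,
cannot replace the derivative in \eqref{NLS}.

Suppose indeed that $\psi_m$ satisfies \eqref{LM} for all large $m$. By
\eqref{DZ} and the conservation of $\|\Psi\|_2$, the cubic term tends to $0$ in
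$L^2$. Duhamel's formula gives
$\hat\psi_{m\pm1}=e^{\mp iP\nu^2}\hat\psi_m+o(1)$ in $L^2$, where the hat now
denotes the Fourier transform. Then \eqref{LM} implies
$$\|(P\nu^2-\sin P\nu^2)\,\hat\psi_m\|_2\to0\ .$$
For each $b>0$ there is $C_b$ with $\nu^2\le b+C_b(P\nu^2-\sin P\nu^2)^2$, so
that $\|\partial_\tau\psi_m\|_2\to0$. The conserved energy
$\int(|\Psi_\tau|^2+4c^2|\Psi|^4)\,d\tau$ is then zero, and $\varphi=0$. Thus,
for every nonzero input, the limit envelope fails to solve \eqref{LM}.

\appendix
\section{The driving stage}

We prove \eqref{early} and \eqref{force}. Let $X=\eps n$ and $s=\eps t\in[0,1]$.
With $\Delta$ the second difference and ${\cal N}(x)=e^x-1-x$, the chain obeys
$$\ddot q_n-\Delta q_n={\cal N}(q_{n-1}-q_n)-{\cal N}(q_n-q_{n+1})\ .$$
On a term $g(X,s)\zeta^ne^{i\omega t}$, the operator $\partial_t^2-\Delta$
replaces $g$ by
\begin{equation}\label{symbol}
{\cal D}g+\eps\big[2i\omega\partial_s-(\zeta-\zeta^{-1})\partial_X\big]g
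+\OO(\eps^2)\ ,\qquad{\cal D}=2-\zeta-\zeta^{-1}-\omega^2\ .
\end{equation}
For $\omega=j\Omega$, let $\zeta_j$ be the root of ${\cal D}$ equal to
$e^{-ik(j\Omega)}$ if $j\Omega<2$, and lying in $(-1,0)$ if $j\Omega>2$. Put
$E_*=\zeta_2^ne^{2i\Omega t}$, the free second harmonic. We seek an approximate
solution
$$q^{\rm a}=\eps w+\big[\eps\Phi E+\eps^2(\Phi_1E+\Phi_2E^2+\Phi_*E_*)
+\eps^3q^{(3)}+\cc\big]\ ,$$
whose coefficients are smooth functions of $(X,s)$.

The modes $E^2$, $E^3$, $E_*E$ and $E_*\bar E$ all have ${\cal D}\ne0$. When
$|\zeta|=1$, this follows from $|\sin(x+x')|<|\sin x|+|\sin x'|$ for
$x,x'\notin\pi{\mathbb Z}$. When $|\zeta_2|<1$, the numbers $\zeta_2e^{\pm iK}$
are neither real nor of modulus one, so that ${\cal D}$ is not real.

The order $\eps$ is the dispersion relation. At order $\eps^2$, the mode $E$
gives $\Phi_s+c\Phi_X=0$, hence $\Phi=\varphi(s-X/c)$. The mode $E^2$ gives
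$\Phi_2$ as a constant multiple of $\Phi^2$.

At order $\eps^3$, the non-oscillating terms give
$w_{ss}-w_{XX}=-\Omega^2\partial_X|\Phi|^2$. Since $\Omega^2=4(1-c^2)$, the
solution with zero initial and boundary values is
$$w=4c\int_{s-X/c}^{s-X}|\varphi(s')|^2\,ds'\ .$$
The mode $E$ gives $(\partial_s+c\partial_X)\Phi_1$ in terms of $\Phi$, $\Phi_2$
and $w$, and we solve with zero initial and boundary values.

The mode $E_*$ requires that the bracket in \eqref{symbol} annihilate $\Phi_*$,
and we impose $\Phi_*(0,s)=-\Phi_2(0,s)$. If $\Omega<1$, this is a transport
equation with positive speed. If $\Omega>1$, we take for $\Phi_*$ an affine
function of $X$ satisfying the equation at $X=0$, multiplied by a cutoff
$\chi_0(X)$ equal to $1$ near $0$. The defect is then
$\OO(\eps^3X|\zeta_2|^n)=\OO(\eps^4)$.

All other terms of order $\eps^3$ carry one of the four modes with
${\cal D}\ne0$, or a conjugate, and are removed by $q^{(3)}$. At $n=0$ these
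corrections leave terms $\eps^3g_j(s)e^{ij\Omega t}$ with $j=1,2,3$. We cancel
them by adding $-g_j(s)\chi_0(X)\zeta_j^ne^{ij\Omega t}$ to $q^{(3)}$, which
changes the residual by $\OO(\eps^4)$.

Thus $q^{\rm a}_0=h$ exactly, and $q^{\rm a}$ vanishes near $t=0$ and for
$n\ge C/\eps$. Its residual is $\OO(\eps^4)$ at each site, hence
$\OO(\eps^{7/2})$ in $\ell^2$.

The error $e=q-q^{\rm a}$ solves $\ddot e_n-\Delta e_n=Q_n$, with $e_0=0$ and
zero initial data. Let ${\cal E}^2=\sum_{n\ge0}[\dot e_n^2+(e_n-e_{n+1})^2]$. As
long as ${\cal E}\le\eps$,
$$\dot{\cal E}\le\|Q\|_{\ell^2}\le C\eps\,{\cal E}+C\eps^{7/2}\ .$$
By Gronwall's inequality the solution exists up to $t=1/\eps$, with
${\cal E}\le C\eps^{5/2}$ and $\|Q\|_{\ell^2}\le C\eps^{7/2}$. This gives
\eqref{early}. The same inequality, applied to $(\dot q_n,q_n-q_{n+1})$ with an
arbitrary exponential weight, gives the decay in $n$.

At the boundary a better estimate holds. Let $\hat Q(k,t)=\sum_nQ_n(t)\sin nk$.
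For $\omega=2\sin(k/2)$ one has $\sin k\,dk=\omega\,d\omega$, so Duhamel's
formula reads
$$e_1(t)=\frac2\pi\int_0^tdt'\int_0^2\hat Q(k(\omega),t')\,
\sin\omega(t-t')\,d\omega\ .$$
By Plancherel's theorem and $d\omega\le dk$, the inner integral has a norm at
most $C\|Q(t')\|_{\ell^2}$ in $L^2(dt)$. Minkowski's inequality gives
$\|e_1\|_{L^2(0,1/\eps)}\le C\eps^{5/2}$, hence
$\|e_1\|_{L^1(0,1/\eps)}\le C\eps^2$.

Finally, $F=x+x^2/2+\OO(\eps^3+|e_1|)$ with $x=q^{\rm a}_0-q^{\rm a}_1$. At $X=0$
we have $\Phi_1=0$, $\Phi_*=-\Phi_2$ and $w_X=4(1-c)|\varphi|^2$. So
\eqref{force} holds, and the $F_j$ are polynomials without constant term in
$\varphi$, $\varphi'$ and their conjugates. The mean force is
$$F_0=-w_X(0,s)+\Omega^2|\varphi|^2=4c(1-c)|\varphi|^2\ .$$

\begin{thebibliography}{99}
\bibitem{taniuti} T. Taniuti, N. Yajima, J. Math. Phys. {\bf 10} (1969) 1369.
\bibitem{zs} V.E. Zakharov, A.B. Shabat, Sov. Phys. JETP {\bf 34} (1972) 62;
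{\bf 37} (1973) 823.
\bibitem{zk} V.E. Zakharov, E.A. Kuznetsov, Physica D {\bf 18} (1986) 455.
\bibitem{lm} J. Leon, M. Manna, {\em Multiscale analysis of discrete nonlinear
evolution equations}, J. Phys. A {\bf 32} (1999) 2845, arXiv:solv-int/9902005.
\bibitem{levi} D. Levi, M. Petrera, {\em Discrete reductive perturbation
technique}, J. Math. Phys. {\bf 47} (2006) 043509.
\bibitem{hlps} R. Hern\'andez Heredero, D. Levi, M. Petrera, C. Scimiterna,
J. Phys. A {\bf 40} (2007) F831.
\bibitem{gm} J. Giannoulis, A. Mielke, Nonlinearity {\bf 17} (2004) 551;
Discrete Contin. Dyn. Syst. B {\bf 6} (2006) 493.
\bibitem{schneider} G. Schneider, {\em Bounds for the nonlinear Schr\"odinger
approximation of the Fermi--Pasta--Ulam system}, Appl. Anal. {\bf 89} (2010) 1523.
\bibitem{kl1} H. Koch, R. Liu, {\em The Korteweg-de Vries limit for the global
dynamics of the Toda lattice}, arXiv:2605.07532.
\bibitem{kl2} H. Koch, R. Liu, {\em The Fermi-Pasta-Ulam system and the
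Korteweg-de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190.
\bibitem{hj} Y. Hong, J. Jang, {\em Long-time Korteweg-de Vries approximation
for the Fermi-Pasta-Ulam-Tsingou system}, arXiv:2609.30668.
\bibitem{hs} S. Hofbauer, G. Schneider, {\em A linear Schr\"odinger
approximation for the KdV equation via inverse scattering transform beyond the
natural NLS time scale} (authors and title quoted from memory).
\bibitem{kaup} D.J. Kaup, {\em The forced Toda lattice: an example of an almost
integrable system}, J. Math. Phys. {\bf 25} (1984) 277.
\bibitem{dkv} P. Deift, T. Kriecherbauer, S. Venakides, {\em Forced lattice
vibrations I, II}, Comm. Pure Appl. Math. {\bf 48} (1995) 1187, 1251.
\bibitem{kt} H. Kr\"uger, G. Teschl, {\em Long-time asymptotics of the Toda
lattice for decaying initial data revisited}, Rev. Math. Phys. {\bf 21} (2009)
61, arXiv:0804.4693.
\bibitem{lhs} M.S. Longuet-Higgins, R.W. Stewart, J. Fluid Mech. {\bf 13}
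(1962) 481.
\bibitem{gs} F. Gesztesy, B. Simon, {\em The xi function}, Acta Math. {\bf 176}
(1996) 49.
\bibitem{ghs} F. Gesztesy, H. Holden, B. Simon, {\em Absolute summability of the
trace relation for certain Schr\"odinger operators}, Commun. Math. Phys.
{\bf 168} (1995) 137.
\bibitem{cfu} C. Chester, B. Friedman, F. Ursell, Proc. Cambridge Philos. Soc.
{\bf 53} (1957) 599.
\bibitem{dz} P. Deift, X. Zhou, {\em Long-time asymptotics for solutions of the
NLS equation with initial data in a weighted Sobolev space}, Comm. Pure Appl.
Math. {\bf 56} (2003) 1029.
\bibitem{teschl} G. Teschl, {\em Jacobi Operators and Completely Integrable
Nonlinear Lattices}, Amer. Math. Soc. (2000), chapters 10, 12 and 13.
\end{thebibliography}

\end{document}
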